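\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\tm}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defprop}[theorem]{Definition/Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Monoid algebras and the absolute de~Rham Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuntz and Deninger obtained the relative de~Rham Witt complex of a ring $R$ from a polynomial presentation. We obtain Hesselholt's absolute complex, including its $2$-torsion and for all truncation sets, from any torsion free presentation with commuting Frobenius lifts. In particular the monoid algebra $\Z R$ can be used. For smooth $\Z$-algebras we express the difference between the two complexes by de~Rham cohomology with finite coefficients. We also determine when the map from $\Z R$ to the Witt vector ring $W_S(R)$ is surjective: for all rings if $S=\{1,\ldots,m\}$, and for all noetherian rings if $S$ is any finite truncation set. This gives the sharp form of a result of Cuntz, Deninger and Zannier on $\overline{\F}_p$-algebras.
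\end{abstract}
\maketitle

\section*{Introduction}

Let $0\to I\to A\to R\to 0$ be a presentation of a commutative ring by a ring without $\Z$-torsion, and let $S$ be a truncation set. In \cite{CD} Cuntz and Deninger describe the Witt vector ring $W_S(R)$ as a quotient $X_S(A)/X_S(I)$ of explicit subrings of $A^S$. Their main comparison result, \cite[Theorem 3.12]{CD}, extends this to the relative de~Rham Witt complex of \cite{LZ} and \cite{Ch}, using sequences of differential forms on a polynomial ring $A$. Torsion is invisible to this method, and two restrictions result, both noted in \cite{CD}. One obtains only a quotient of the absolute complex $W_S\Omega^\bullet_R$ of \cite{H}, which is the one that maps to the fixed points of topological Hochschild homology. Moreover the most natural presentation, by the monoid algebra $\Z R$ of $(R,\cdot)$, is not allowed.

We remove both restrictions. Here is the construction for $A=\Z R$. Let $\hO$ be the graded commutative ring generated by $\Z R$, by $\Omega^1_{\Z R}$ and by an element $\eta$ of degree one, with the relations
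\[
2\eta=\eta^2=0\quad\text{and}\quad d[r]\,d[r]=\eta\,[r]\,d[r]\;.
\]
It has a derivation $d$ with $d^2=\eta d$. Set
\[
C_n=(\hO^{\bullet}\oplus\hO^{\bullet-1})\big/\big\langle (d\gamma,-n\gamma),\ (0,d\gamma-n\eta\gamma)\mid\gamma\in\hO\big\rangle\;,
\qquad Y_S=\prod_{n\in S}C_n\;.
\]
The pair $(\alpha,\beta)$ in $C_n$ stands for $V_n\alpha+dV_n\beta$. Explicit formulas make $Y_S$ a graded ring with operators $d,F_n,V_n$ and with $Y_S^0=X_S(\Z R)$. We prove that
\begin{equation}\label{eq:i1}
W_S\Omega^\bullet_R= Y_S\big/\big(X_S(I),\ dX_S(I),\ \eta-[-1]\,d[-1]\big)
\end{equation}
for every ring $R$ and every $S$, the ideal being closed if $S$ is infinite. More generally, Theorem \ref{main} treats every torsion free $A$ with commuting Frobenius lifts. No smoothness is required, and the proof does not use the structure theory of Langer and Zink. The relative complexes are quotients of \eqref{eq:i1}.

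The construction shows exactly what is lost in the relative theory. Let $R$ be smooth over $\Z$ and let $K_S$ be the kernel of $W_S\Omega^\bullet_R\to W_S\Omega^\bullet_{R/\Z}$. For a maximal element $n$ of a finite truncation set $S$, Theorem \ref{smooth} gives natural exact sequences
\[
0\longrightarrow H^{\nu-1}(\Omega^\bullet_R/n)\longrightarrow K^\nu_S\longrightarrow K^\nu_{S\setminus\{n\}}\longrightarrow0\;.
\]

The closest earlier results on the absolute complex are the $p$-typical formulas for polynomial extensions, due to Hesselholt and Madsen \cite{HM2} for odd $p$ and to Costeanu \cite{Co} for $p=2$, and Hesselholt's construction by recursion on $S$ in \cite{H}. The ring $\hO$ is modelled on one in \cite{H}. The $p$-typical groups $C_n$ without $\eta$ go back to \cite{HM1}, see also \cite{DP}. Freely adjoining Verschiebung operators is a known device. In degree zero it underlies the necklace ring of \cite{MR} and the $\delta$-Cartier rings used in \cite{BMV}, and $p$-typical complexes with $d^2=\eta d$ are studied in \cite{AN}. The absolute and relative complexes were compared in \cite{H1} for $p$ odd and nilpotent. The later descriptions in \cite{BLM} and \cite{L} concern $\F_p$-algebras and the relative complex of smooth algebras, respectively. A related description for $\lambda$-rings in an early version of \cite{Ch} is mentioned in \cite[\S3]{CD}.

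Our second topic is the question whether the Verschiebung maps have to be adjoined at all, that is, whether the Teichm\"uller map induces a surjection
\[
\alpha_S:\Z R\longrightarrow W_S(R)
\]
for finite $S$. The kernel of $\alpha_S$ was studied in \cite{CD} and by Deninger and Mellit \cite{DM}. Surjectivity is proved in \cite{CD} for perfect $\F_p$-algebras in the $p$-typical case and, through Zannier's appendix, for $\overline{\F}_p$-algebras. In Theorem \ref{teich} we show that all obstructions come from finite residue fields, and for noetherian rings we list them completely. For $S=\{1,\ldots,m\}$ and an arbitrary ring $R$ the result reads
\[
\alpha_S\text{ is surjective}\iff m\le p^{\lceil f/2\rceil}\text{ for every finite residue field }\F_{p^f}\text{ of }R\;.
\]
Hence the big Witt ring is a completion of $\Z R$, and the big de~Rham Witt complex a completion of $\hO$, precisely if $R$ has no finite residue field. For $R=\F_p$ we get the bound $m=p$ suggested in Remark 2 of Zannier's appendix.

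Section \ref{s1} fixes notation and lists the facts that we quote. Section \ref{s2} contains the formal construction and section \ref{s3} the comparison with Hesselholt's complex. Smooth algebras are treated in section \ref{s4}. Sections \ref{s5} and \ref{s6} deal with the map $\alpha_S$.

\section{Preliminaries}\label{s1}

Ungraded rings are commutative and unital. A truncation set is a divisor stable subset $S\subset\N$, ordered by divisibility, and $S/n=\{\nu\mid\nu n\in S\}$. We write $\tm r$ for Teichm\"uller elements, $w_n$ for ghost components and $[r]$ for the basis elements of $\Z R$. If $A$ has no $\Z$-torsion and $I\subset A$ is an ideal, then $X_S(A)$ and $X_S(I)$ are the isomorphic images of $W_S(A)$ and $W_S(I)$ in $A^S$ under the ghost map. Given $m,n\in\N$ we put $c=(m,n)$, $m'=m/c$, $n'=n/c$ and fix integers $i,j$ with $im'+jn'=1$.

Let $\Gamma=\Z[\eta]/(2\eta,\eta^2)$ with $\eta$ in degree one. Signs can be ignored in terms that contain $\eta$. The degree of $x$ is denoted by $|x|$.

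\begin{definition}\label{def}
An $\eta$-complex is a non-negatively graded $\Gamma$-module with a $\Gamma$-linear map $d$ of degree one such that $d^2=\eta d$. An $\eta$-algebra is a graded commutative $\Gamma$-algebra with such a map $d$ which is a graded derivation. An $F$-algebra is an $\eta$-algebra with graded $\Gamma$-algebra endomorphisms $F_n$ for $n\in\N$ satisfying
\[
F_1=\mathrm{id}\;,\quad F_mF_n=F_{mn}\;,\quad dF_n=nF_nd\;.
\]
An $FV$-algebra has in addition $\Gamma$-linear maps $V_n$ of degree zero with
\begin{gather*}
V_1=\mathrm{id}\;,\quad V_mV_n=V_{mn}\;,\quad V_nd=n\,dV_n\;,\quad V_n(x)y=V_n(xF_ny)\;,\\
F_nV_n=n\;,\quad F_ndV_n=d+(n-1)\eta\;,\quad F_mV_n=V_nF_m\ \text{ if }(m,n)=1\;.
\end{gather*}
\end{definition}

Elements of odd degree need not have square zero. Tensor products over $\Gamma$ of $\eta$-complexes and of $F$-algebras are formed as usual. The axioms of an $FV$-algebra give
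\begin{gather}
F_mV_n=cV_{n'}F_{m'}\;,\notag\\
F_mdV_n=i\,dV_{n'}F_{m'}+jV_{n'}F_{m'}d+(c-1)\eta V_{n'}F_{m'}\;,\label{eq:FdV}\\
V_n(y\,dx)=V_n(y)\,dV_n(x)+(n-1)\eta V_n(yx)\;.\label{eq:Vd}
\end{gather}
For \eqref{eq:FdV} write the left side as $F_{m'}(d+(c-1)\eta)V_{n'}$ and multiply $d$ by $im'+jn'$. In a Witt ring the element $\varepsilon=V_2(1)-1$ equals $\tm{-1}$. In any $FV$-algebra we set
\[
\rho:=\eta-\varepsilon\,d\varepsilon=\eta+V_2(\eta)+dV_2(1)\;.
\]
Using $n\,dV_n(1)=0$ and \eqref{eq:FdV} we find
\begin{equation}\label{eq:rho}
2\rho=0\;,\quad d\rho=0\;,\quad F_2\rho=0\;,\quad F_n\rho=\rho\ \text{ for odd }n\;.
\end{equation}

By \cite[Definition 4.1 and Lemma 4.3]{H}, a Witt complex over $R$ amounts to the following. It is a projective system of $\eta$-algebras $E_S$, with $E_\emptyset=0$ and $E_S=\varprojlim E_T$ over the finite $T\subset S$. It comes with natural ring maps $W_S(R)\to E_S^0$ and natural operators $F_n:E_S\to E_{S/n}$, $V_n:E_{S/n}\to E_S$ which are compatible with those on Witt vectors and obey the identities of Definition \ref{def}. Finally one requires
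\begin{equation}\label{eq:witt}
\rho=0\quad\text{and}\quad F_nd\tm r=\tm r^{n-1}d\tm r\quad\text{for }r\in R\;.
\end{equation}
The absolute complex $W_S\Omega^\bullet_R$ is the initial Witt complex. It equals $W_S(R)$ in degree zero, it is generated as a ring by $W_S(R)$ and $dW_S(R)$ for finite $S$, and $W_{\{1\}}\Omega^\bullet_R=\Omega^\bullet_R$, see \cite[\S4]{H}. For an $R_0$-algebra $R$ and finite $S$, the relative complex $W_S\Omega^\bullet_{R/R_0}$ is the quotient by the ideal generated by $dW_S(R_0)$.

By a $\lambda$-ring we always mean a ring $A$ without $\Z$-torsion with commuting endomorphisms $\phi_p(a)=a^p+p\delta_p(a)$ for all primes $p$. We define $\phi_n$ multiplicatively in $n$. Examples are monoid algebras over $\Z$, and $X_\N(A)$ with $\phi_n=F_n$. We quote the following facts, in which $A$ is a $\lambda$-ring.
\begin{enumerate}
\item[(Q1)] The map $\lambda(a)=(\phi_na)_n$ is a ring homomorphism $A\to X_S(A)$ compatible with Frobenius, and $(a_n)\mapsto\sum_nV_n\lambda(a_n)$ is an additive bijection $A^S\to X_S(A)$, \cite[Proposition 4.3, Corollary 4.4]{CD}.
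\item[(Q2)] There are $\phi_n$-linear endomorphisms $F_n$ of $\Omega^1_A$ with $F_mF_n=F_{mn}$ and $F_pda=a^{p-1}da+d\delta_pa$, \cite[Theorem A]{H}.
\item[(Q3)] For $x\in W_\N(A)$ we have $F_pdx=x^{p-1}dx+d\delta_px$ and $dx\,dx=\eta F_2dx$ in $W_\N\Omega^\bullet_A$, \cite[Theorem B]{H}.
\item[(Q4)] For finite $S$ and \'etale $R\to R'$ the map $W_S(R)\to W_S(R')$ is \'etale. Base change along it turns $w_n:W_S(R)\to R$ into $w_n:W_S(R')\to R'$ (van der Kallen, Borger) and $W_S\Omega^\nu_R$ into $W_S\Omega^\nu_{R'}$, \cite[Theorems 1.25 and C]{H}.
\item[(Q5)] For finite $S$ and $R$ smooth over $\Z$, the complex $W_S\Omega^\bullet_{R/\Z}$ has no $\Z$-torsion, \cite[Proposition 1.2.17]{Ch}.
\end{enumerate}
The last two are needed only in section \ref{s4}. Let $T_S(R)\subset W_S(R)$ be the image of $\alpha_S$.

\begin{lemma}\label{units}
Let $S$ be finite. Every prime ideal of $T_S(R)$ or of $W_S(R)$ is the preimage of a prime ideal of $R$ under some $w_n$.
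\end{lemma}

\begin{proof}
The relation $(V_n\tm r)^{n+1}=n^n\tm rV_n\tm r$ shows that $W_S(R)$ is integral over $T_S(R)$. The ring $R^S$ is integral over $W_S(R)$ because $w_n\tm r=r^n$. For maximal $n\in S$ the kernel of the ghost map annihilates $V_n(R)$, so it is nilpotent by induction on $|S|$. Now apply the lying over theorem.
\end{proof}

\section{Adjoining Verschiebung maps}\label{s2}

We begin with the ghost side. In \cite{CD} the differential on the $n$-th ghost component is $n^{-1}d$. In the presence of torsion we record a value of $n^{-1}d\omega$ as a second coordinate. For an $\eta$-complex $M$ set
\[
Z_n(M)=\{(\omega,\omega^+)\in M^\bullet\oplus M^{\bullet+1}\mid d\omega=n\omega^+,\ d\omega^+=n\eta\omega^+\}\;.
\]

\begin{lemma}\label{ghost}
For an $\eta$-algebra $B$ the product $Z(B)=\prod_{n\in\N}Z_n(B)$ is an $FV$-algebra. The product and $d$ are given componentwise by
\[
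(\omega,\omega^+)(\xi,\xi^+)=(\omega\xi,\ \omega^+\xi+(-1)^{|\omega|}\omega\xi^+)\;,\qquad d(\omega,\omega^+)=(\omega^+,\eta\omega^+)\;.
\]
For $x=(\omega_n,\omega_n^+)_n$ we have $(V_mx)_n=0$ if $m\nmid n$, and
\[
(V_mx)_{mn}=(m\omega_n,\ \omega_n^++(m-1)\eta\omega_n)\;,\qquad (F_mx)_n=(\omega_{mn},\ m\omega^+_{mn})\;.
\]
\end{lemma}

\begin{proof}
Each identity follows by substitution, using $m^2\eta=m\eta$ and, for coprime $l$ and $m$, the relation $(l-1)(m-1)\eta=0$. For example, the $n$-th component of both $F_mdV_mx$ and $dx+(m-1)\eta x$ is $(\omega_n^++(m-1)\eta\omega_n,\ m\eta\omega_n^+)$. If $x_n=(\omega,\omega^+)$ and $y_{mn}=(\xi,\xi^+)$, then the $mn$-th component of both $V_m(x)y$ and $V_m(xF_my)$ is
\[
(m\omega\xi,\ \omega^+\xi+(m-1)\eta\omega\xi+(-1)^{|\omega|}m\omega\xi^+)\;.\qedhere
\]
\end{proof}

Next let $C_n(M)$ be the $\Gamma$-module of symbols $\{\alpha,\beta\}_n\in M^\bullet\oplus M^{\bullet-1}$ modulo the relations
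\begin{equation}\label{eq:rel}
\{d\gamma,-n\gamma\}_n=0\;,\qquad\{0,d\gamma-n\eta\gamma\}_n=0\qquad\text{for }\gamma\in M\;.
\end{equation}
We identify $M$ with $C_1(M)$ via $\alpha\mapsto\{\alpha,0\}_1$. There is a well defined map $N_n:C_n(M)\to Z_n(M)$ given by
\[
N_n\{\alpha,\beta\}_n=(n\alpha+d\beta+(n-1)\eta\beta,\ d\alpha+(n-1)\eta\alpha+\eta\,d\beta)\;.
\]
It is not injective in general, but it is injective in enough universal cases to check identities. For $a\ge0$ let $P_a$ be the $\eta$-complex with $\Gamma$-basis $x,y$ in degrees $0,1$ and with $dx=ay$, $dy=a\eta y$.

\begin{lemma}\label{P}
a) The $\eta$-complex $P_{a_1}\otimes\cdots\otimes P_{a_r}$ is a direct sum of shifts of $P_g$, where $g=\gcd(a_1,\ldots,a_r)$.\\
b) If $(g,n)=1$, then $C_n(P_g)$ is a free $\Gamma$-module on which $N_n$ is injective. If $(g,n)$ is odd, the same holds after tensoring with $\Z_{(2)}$.
\end{lemma}

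\begin{proof}
a) We may view $P_a$ as $\Gamma[e]/(e^2-\eta e)$, with $d$ the multiplication by $ae$. The tensor product is then the graded commutative $\Gamma$-algebra generated by the lattice $L=\bigoplus\Z e_s$ subject to $v^2=\eta v$ for all $v\in L$, and $d$ is left multiplication by $\sum a_se_s$. In a suitable basis of $L$ this vector is $ge_1$. Hence we obtain $P_g\otimes P_0^{\otimes(r-1)}$.

b) The module $C_n(P_g)$ has generators $u=\{x,0\}$, $v=\{y,0\}$, $u'=\{0,x\}$, $v'=\{0,y\}$ and relations
\begin{equation}\label{eq:CP}
gv=nu'\;,\quad g\eta v=nv'\;,\quad gv'=n\eta u'\;,\quad(g-n)\eta v'=0\;.
\end{equation}
Write $kg+ln=1$ in $\Z$, resp.\ in $\Z_{(2)}$, and put $w=ku'+lv$. Then $u'=gw$, $v=nw$ and $v'=kn\eta u'+lg\eta v$. So $u$ and $w$ generate. We have $N_nu=(nx,gy+(n-1)\eta x)$, and the first coordinate of $N_nw$ is $y+k(n-1)\eta x$. Suppose $N_n(su+tw)=0$ with scalars $s,t$. The first coordinate gives $t=0$ and $ns=0$, and then the second gives $gs=0$. Hence $s=0$.
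\end{proof}

For an $F$-algebra $B$ set $Y(B)=\bigoplus_{n\in\N}C_n(B)$. On homogeneous symbols, and for $b\in B$, define
\begin{equation}\label{eq:ops}
\begin{aligned}
d\{\alpha,\beta\}_n&=\{0,\alpha+\eta\beta\}_n\;,\qquad V_m\{\alpha,\beta\}_n=\{\alpha,m\beta\}_{mn}\;,\\
F_m\{\alpha,\beta\}_n&=\{F_{m'}(c\alpha+j\,d\beta+(c-1)\eta\beta),\ iF_{m'}\beta\}_{n'}\;,\\
b*\{\alpha,\beta\}_n&=\{F_n(b)\alpha-(-1)^{|b|}F_n(db)\beta,\ (-1)^{|b|}F_n(b)\beta\}_n\;,\\
\{\alpha,\beta\}_m\cdot y&=V_m(\alpha*F_my)+dV_m(\beta*F_my)-(-1)^{|\beta|}V_m(\beta*F_mdy)\;.
\end{aligned}
\end{equation}

\begin{proposition}\label{free}
These formulas make $Y(B)$ an $FV$-algebra containing $B=C_1(B)$ as an $F$-subalgebra. Every map of $F$-algebras $\psi:B\to E$ to an $FV$-algebra extends uniquely to a map of $FV$-algebras $Y(B)\to E$.
\end{proposition}

\begin{proof}
First regard \eqref{eq:ops} as $\Gamma$-multilinear operations on symbols, without imposing \eqref{eq:rel}. By \eqref{eq:FdV}, the Leibniz rule and the projection formula, the map
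\[
\{\alpha,\beta\}_n\longmapsto V_n\psi(\alpha)+dV_n\psi(\beta)
\]
respects these operations. It also kills the relations \eqref{eq:rel}. So the second assertion follows from the first. Applying this to the map of $F$-algebras $B\to Z(B)$, $b\mapsto(F_nb,F_ndb)_n$, we attach to each symbol its ghost in $Z(B)$. The $n$-th component of the ghost of $\{\alpha,\beta\}_n$ is $N_n\{\alpha,\beta\}_n$.

Fix degrees $\nu_1,\ldots,\nu_r$. For $\underline a\in\N^r$ let $P_{\underline a}$ be the tensor product of the $P_{a_s}$, the $s$-th factor being shifted so that $|x|=\nu_s$. Elements $b_s\in B^{\nu_s}$ define a map of $\eta$-complexes $P_{\underline a}\to B$, the product of the maps $x\mapsto F_{a_s}b_s$, $y\mapsto F_{a_s}db_s$. Thus a symbol $\{\alpha,\beta\}_n$ with entries in $P_{\underline a}$ can be evaluated on every tuple $(B;b_1,\ldots,b_r)$. We call it a universal symbol of type $(n;\underline a)$, and we call it primitive if $n$ is the least common denominator of the fractions $a_s/n$.

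\smallskip
\emph{Claim. If all values of a primitive universal symbol have ghost zero, then all its values are zero in $Y(B)$.}
\smallskip

Make $\Gamma\oplus\bigoplus_{a\ge1}P_a$, with the $P_a$ shifted by $\nu_s$, into an $F$-algebra by letting $\bigoplus P_a$ have square zero and letting $F_m:P_a\to P_{ma}$ preserve $x$ and $y$. Let $B_0$ be the tensor product of these $r$ algebras, and let $b_s$ be $x\in P_1$ in the $s$-th factor. Then $P_{\underline a}\to B_0$ is injective, so the symbol is killed by $N_n:C_n(P_{\underline a})\to Z_n(P_{\underline a})$. Since $\gcd(n,a_1,\ldots,a_r)=1$, Lemma \ref{P} shows that it vanishes in $C_n(P_{\underline a})$. The claim follows.

The operations \eqref{eq:ops} act on universal symbols. The type $(n;\underline a)$ is preserved by $d$. It is changed to $(mn;\underline a)$ by $V_m$ and to $(n';m'\underline a)$ by $F_m$. The product of symbols of types $(m;\underline a)$ and $(n;\underline b)$ in disjoint sets of variables has type $(\mathrm{lcm}(m,n);n'\underline a,m'\underline b)$. Hence $d$, $F_m$ and products preserve primitivity.

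The relations \eqref{eq:rel} are universal symbols of type $(n;1)$ with ghost zero. The group of all symbols is generated by the values of $\{b,0\}_n$ and $\{0,b\}_n$, which have type $(n;1)$ as well. By the claim, $d$, $F_m$ and the product descend to $Y(B)$. For $V_m$ this is clear from \eqref{eq:rel}, and the axioms that involve only $d$ and the $V_m$ are immediate.

The remaining identities are multilinear, so we may insert generators of types $(n_s;1)$. In each case both sides are universal symbols of the same primitive type, and they have the same ghost by Lemma \ref{ghost}. So they agree by the claim. The assertion on types is clear for associativity, graded commutativity, the Leibniz rule and the axioms for the $F_m$, where only $d$, $F_m$ and products occur. For $F_mV_m=m$ and $F_mdV_m=d+(m-1)\eta$ the type is $(n_1;1)$. For $F_mV_l=V_lF_m$ with $(l,m)=1$ it is $(ln_1/(m,n_1);m/(m,n_1))$. For the projection formula one uses
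\[
m\cdot\mathrm{lcm}(n_1,n_2/(m,n_2))=\mathrm{lcm}(mn_1,n_2)\;.
\]
Finally, \eqref{eq:ops} shows directly that $\{1,0\}_1$ is a unit element and that $B\to Y(B)$ is a map of $F$-algebras.
\end{proof}

For a truncation set $S$, the sum $\bigoplus_{n\notin S}C_n(B)$ is a $d$-stable ideal, and these ideals are compatible with $F_m$ and $V_m$. Taking quotients for finite $S$ and then projective limits, we get topological $\eta$-algebras
\[
Y_S(B)=\prod_{n\in S}C_n(B)
\]
with operators $F_m:Y_S\to Y_{S/m}$ and $V_m:Y_{S/m}\to Y_S$ which obey the identities of Definition \ref{def}.

\section{The absolute de~Rham Witt complex}\label{s3}

In this section $A$ is a $\lambda$-ring.

\begin{defprop}
Let $\hO_A$ be the graded commutative $\Gamma\otimes A$-algebra generated by the $A$-module $\Omega^1_A$ in degree one, subject to the relations $\omega^2=\eta F_2\omega$ for $\omega\in\Omega^1_A$. It is an $F$-algebra, with operators extending $d$ and $\phi_n$ on $A$ and $F_n$ on $\Omega^1_A$. We have $\hO_A/\eta\hO_A=\Omega^\bullet_A$.
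\end{defprop}

\begin{proof}
The expression $\omega^2-\eta F_2\omega$ is additive in $\omega$, and it is multiplied by $a^2$ when $\omega$ is multiplied by $a$. So it suffices to impose the relations on generators of $\Omega^1_A$. The maps $F_n$ preserve the relations since they commute with $F_2$.

We define a derivation by $a\mapsto da$, $da\mapsto\eta\,da$, $\eta\mapsto0$. It respects $d(ab)=a\,db+b\,da$ because $da\,db+db\,da=0$. It sends $(da)^2$ to zero and $\eta F_2da=\eta(a\,da+d\delta_2a)$ to $\eta(da)^2=0$. Hence it is well defined.

The identities $d^2=\eta d$ and $dF_p=pF_pd$ compare derivations, along $F_p$ in the second case, so they can be checked on generators. Only the second one on $da$ needs a comment. We have
\[
dF_pda=(p-1)a^{p-2}(da)^2+\eta F_pda\;.
\]
This is $\eta F_pda$ for odd $p$ and zero for $p=2$. In both cases it equals $pF_p(\eta\,da)$.
\end{proof}

We write $Y=Y(\hO_A)$ and $Y_S(A)=Y_S(\hO_A)$. In degree zero, the first coordinates of the ghost give a ring homomorphism which sends $\{a,0\}_n$ to $V_n\lambda(a)$. By (Q1) it identifies $Y_S^0(A)$ with $X_S(A)$, compatibly with $F_n$ and $V_n$. By \eqref{eq:Vd}, the $\Gamma$-algebra $Y$ is generated by $Y^0$ and $dY^0$.

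Let $\Rh\subset Y$ be the subgroup generated by the elements $V_n(\rho b)$ and $dV_n(\rho b)$ for $n\in\N$ and $b\in\hO_A$. By \eqref{eq:rho} the $\hO_A$-module $\rho\hO_A$ is stable under $d$ and the $F_n$. The rules \eqref{eq:ops} hold for $V_n\alpha+dV_n\beta$ with arbitrary $\alpha,\beta\in Y$. Hence $\Rh$ is an ideal which is stable under $d$, $F_n$ and $V_n$. It is zero in degree zero. Let $\Rh_S$ be the closure of its image in $Y_S(A)$.

The next lemma shows that the first condition in \eqref{eq:witt} forces the second.

\begin{lemma}\label{key}
For every $x\in Y^0$ and every prime $p$, the element $\delta_px=(F_px-x^p)/p$ lies in $Y^0$, and in $Y/\Rh$ we have
\[
F_pdx=D_px:=x^{p-1}dx+d\delta_px\;.
\]
\end{lemma}

\begin{proof}
We have $\delta_p(x\pm y)=\delta_px\pm\delta_py-h(x,y)$ with the integral polynomial $h=((x\pm y)^p-x^p\mp y^p)/p$. Differentiating $h$ gives $D_p(x\pm y)=D_px\pm D_py$. So the elements for which the lemma holds form a group. It contains $A$ by (Q2). It remains to show that with $y$ it contains $x=V_ly$ for every prime $l$.

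If $l\ne p$, then $\delta_px=V_l\delta_py+p^{-1}(1-l^{p-1})V_l(y^p)$. Using $l\,dV_l=V_ld$ we get
\begin{align*}
lD_px&=l^{p-1}V_l(y^{p-1}dy)+V_l\big(d\delta_py+(1-l^{p-1})y^{p-1}dy\big)\\
&=V_lD_py=V_lF_pdy=lF_pdx\;.
\end{align*}
Since also $pD_px=dF_px=pF_pdx$, we conclude that $D_px=F_pdx$.

If $l=p$, then $\delta_px=y-p^{p-2}V_p(y^p)$ and
\[
x^{p-1}dx=p^{p-2}V_p\big(y^{p-1}dy+(p-1)\eta y^p\big)\;.
\]
Substituting $y^{p-1}dy=F_pdy-d\delta_py$ and $y^p=F_py-p\delta_py$ gives
\[
V_p(y^{p-1}dy)-dV_p(y^p)=V_p(1)\,dy-d(yV_p(1))=-y\,dV_p(1)\;.
\]
Therefore
\[
D_px=dy+p^{p-2}y\,\big((p-1)V_p(\eta)-dV_p(1)\big)\;.
\]
For odd $p$ this is $dy$. For $p=2$ it is $dy+\eta y+\rho y$. In both cases it agrees with $F_pdV_py$ modulo $\Rh$.
\end{proof}

\begin{theorem}\label{main}
Let $0\to I\to A\to R\to0$ be a presentation of a ring $R$ by a $\lambda$-ring $A$. For a truncation set $S$ let $J_S\subset Y_S(A)$ be the closed ideal generated by $X_S(I)$, $dX_S(I)$ and $\Rh_S$.\\
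a) The quotients $Y_S(A)/J_S$ form a Witt complex over $R$, and the canonical maps
\[
W_S\Omega^\bullet_R\longrightarrow Y_S(A)/J_S
\]
are topological isomorphisms.\\
b) For $A=\Z R$, the closed ideal $J_S$ is generated by $X_S(I)$, $dX_S(I)$ and the element $\theta=\eta-[-1]\,d[-1]$.
\end{theorem}

The ideal $I$ need not be stable under the Frobenius lifts.

\begin{proof}
The transition maps between the $J_T$ for finite $T\subset S$ are surjective. Hence $Y_S(A)/J_S=\varprojlim Y_T(A)/J_T$ topologically by \cite[Lemma 1.4]{CD}, and we may assume that $S$ is finite.

a) First let $I=0$. For $a\in A$ lift $\tm a\in X_S(A)$ to $x\in Y^0$. Then $\delta_px$ maps to zero in the torsion free ring $X_{S/p}(A)$. So Lemma \ref{key} gives the second condition in \eqref{eq:witt} for primes, and hence for all $n$. Thus $S\mapsto Y_S(A)/\Rh_S$ is a Witt complex over $A$, and it receives a map from $W_S\Omega^\bullet_A$.

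Conversely, $W_\N\Omega^\bullet_A$ is an $FV$-algebra. The map $\lambda$ commutes with the $\delta_p$, so by (Q3) it extends to a map of $F$-algebras $\hO_A\to W_\N\Omega^\bullet_A$. By Proposition \ref{free} this extends to $Y$. The composition $Y\to W_S\Omega^\bullet_A$ kills $\Rh$, and it kills $C_n(\hO_A)$ for $n\notin S$ because then $S/n=\emptyset$. We now have ring homomorphisms in both directions between $Y_S(A)/\Rh_S$ and $W_S\Omega^\bullet_A$ which commute with $d$ and are the identity in degree zero. Since $\eta=\varepsilon\,d\varepsilon$ in both rings, both are generated by elements of degree zero and their differentials. So the maps are mutually inverse.

For general $I$, let $J'_S\subset Y_S(A)$ be the ideal generated by $X_S(I)$ and $dX_S(I)$. It is stable under $d$. It is spanned over $\Gamma$ by the products $x_0\,dx_1\cdots dx_r$ with all $x_s\in X_S(A)$ and some $x_s\in X_S(I)$. Formula \eqref{eq:Vd} and induction on $r$ give $V_nJ'_{S/n}\subset J'_S$. The group $X_S(I)$ is generated by the $V_n\tm a$ with $a\in I$. By \eqref{eq:FdV} and \eqref{eq:witt} we have $F_mdV_n\tm a\in J_{S/m}$ for such $a$. Hence the ideals $J_S=J'_S+\Rh_S$ are stable under all operators, and $Y_S(A)/J_S$ is a Witt complex over $R$. Any Witt complex over $R$ is one over $A$, and the unique map to it from $Y_S(A)/\Rh_S$ kills $J'_S$. So $Y_S(A)/J_S$ is initial.

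b) The element $[-1]\in A$ has image $\tm{[-1]}$ in $X_S(A)$, which is congruent to $\varepsilon=\tm{-1}$ modulo $X_S(I)$. Hence $\theta\equiv\rho$ modulo $J'_S$. From $[-1]^2=1$ and $F_nd[r]=[r]^{n-1}d[r]$ we get $F_n\theta=\theta$ and $d\theta=0$. So the ideals $J'_S+\theta Y_S(A)\subset J_S$ are stable under $d$ and the $V_n$. They contain $\rho$, hence $\Rh_S$.
\end{proof}

For an $R_0$-algebra $R$, dividing further by the closed ideal generated by $dW_S(R_0)$ gives $W_S\Omega^\bullet_{R/R_0}$. So the relative complex can be obtained from $\Z R$ as well. If $2\notin S$, then $\rho=\eta$ in $Y_S(A)$ and the case $I=0$ takes a simple form.

\begin{cor}
Let $A$ be any $\lambda$-ring, for example a monoid algebra over $\Z$, and let $S$ consist of odd numbers. With $\eta$ acting by zero on $\Omega^\bullet_A$ we have
\[
W_S\Omega^\bullet_A=\prod_{n\in S}C_n(\Omega^\bullet_A)\;.
\]
\end{cor}

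\section{The case of smooth $\Z$-algebras}\label{s4}

Let $S$ be finite, let $n\in S$ be maximal and put $S'=S\setminus\{n\}$. Then $W_{S/n}\Omega^\bullet_R=\Omega^\bullet_R$, and we have a natural map
\[
\iota:C_n(\Omega^\bullet_R)\longrightarrow W_S\Omega^\bullet_R\;,\quad\{\alpha,\beta\}_n\longmapsto V_n\alpha+dV_n\beta\;.
\]
By Theorem \ref{main} and the surjectivity of $J_S\to J_{S'}$, its image is the kernel of the restriction to $S'$.

\begin{lemma}\label{poly}
The map $\iota$ is injective for $R=A=\Z[t_1,\ldots,t_r]$.
\end{lemma}

\begin{proof}
Take $\phi_p(t_s)=t_s^p$ and write $C_m=C_m(\hO_A)$. We first show that
\begin{equation}\label{eq:ker}
\ker(\eta:C_m\to C_m)=2C_m+\eta C_m\;.
\end{equation}
The $\eta$-complex $\hO_A$ is a tensor product of $r$ copies of $\hO_{\Z[t]}=\Gamma\oplus\bigoplus_{a\ge1}P_a$, where $P_a$ has the basis $t^a,t^{a-1}dt$. By Lemma \ref{P} it is a direct sum of $\Gamma$ and of shifts of complexes $P_g$. Property \eqref{eq:ker} holds for modules of the form $\Gamma\otimes_\Z G$, and it may be checked after localizing at $2$. The module $C_m(\Gamma)=\Gamma\oplus\Gamma/m$ has this form. So does $C_m(P_g)$ if $m$ and $g$ are even, by \eqref{eq:CP}. Otherwise $C_m(P_g)\otimes\Z_{(2)}$ is free by Lemma \ref{P}. This proves \eqref{eq:ker}.

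By Theorem \ref{main} we have to show that $\Rh_S\cap C_n\subset\eta C_n$. Because of \eqref{eq:rho} the formula
\[
\Phi\{\alpha,\beta\}_m=V_m(\rho\alpha)+dV_m(\rho\beta)
\]
defines an additive endomorphism of $Y_S(A)$ with image $\Rh_S$ and with $2\Phi=0$. These endomorphisms commute with $d$, with the $V_m$ and, by the projection formula and the Leibniz rule, with multiplication by elements of $\hO_A$. For $\tau\in C_m$ we have $\Phi\tau-\eta\tau\in C_{2m}$, where components outside $S$ are dropped. For $\kappa=\eta+\sum_{s\ge1}dV_{2^s}(1)$ we find
\[
\Phi\kappa=\eta\,dV_2(1)+\sum_{s\ge1}\eta\,\big(dV_{2^s}(1)+dV_{2^{s+1}}(1)\big)=0\;.
\]
Hence $V_m(\kappa\alpha)+dV_m(\kappa\beta)$ lies in $\ker\Phi$. Its $m$-th component is $\eta\{\alpha,\beta\}_m$, and its other components have indices $2^sm$ with $s\ge1$.

Now suppose $\Phi\tau\in C_n$. If $\tau\notin C_n$, let $m$ be the smallest number in $S'$ with $\tau_m\ne0$. Since $m\ne2n$, the $m$-th component of $\Phi\tau$ is $\eta\tau_m$, which must vanish. By \eqref{eq:ker} and the preceding paragraph, we can change $\tau$ by an element of $\ker\Phi$ so that $\tau_m$ becomes zero and components with smaller indices are unchanged. After finitely many steps $\tau\in C_n$, and then $\Phi\tau=\eta\tau$.
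\end{proof}

\begin{theorem}\label{smooth}
Let $R$ be a smooth $\Z$-algebra and let $K_S$ be the kernel of $W_S\Omega^\bullet_R\to W_S\Omega^\bullet_{R/\Z}$. There are natural exact sequences
\begin{gather*}
0\longrightarrow C_n(\Omega^\bullet_R)\xrightarrow{\ \iota\ }W_S\Omega^\bullet_R\longrightarrow W_{S'}\Omega^\bullet_R\longrightarrow0\;,\\
0\longrightarrow H^{\nu-1}(\Omega^\bullet_R/n)\xrightarrow{\ h\ }K^\nu_S\longrightarrow K^\nu_{S'}\longrightarrow0\;,
\end{gather*}
where $h(\beta)=dV_n\beta-V_n(d\beta/n)$ for $\beta\in\Omega_R^{\nu-1}$ with $d\beta\in n\Omega^\nu_R$.
\end{theorem}

\begin{proof}
We have $F_n\iota\{\alpha,\beta\}_n=n\alpha+d\beta$, and $\Omega^\bullet_R$ is torsion free. So $\beta\mapsto\{-d\beta/n,\beta\}_n$ identifies $H^{\bullet-1}(\Omega^\bullet_R/n)$ with the kernel of $F_n\iota$, and this kernel is the torsion subgroup of $C_n(\Omega^\bullet_R)$. In particular $\iota$ is injective if and only if $h$ is.

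Let $x\in W_S(R)$ and $a=w_n(x)=F_nx$. Then $da=nF_ndx$. Hence $\Omega^\bullet_R/n$ is a complex of $W_S(R)$-modules via $w_n$, and
\[
x\,h(\beta)=dV_n(a\beta)-V_n(F_n(dx)\beta)-V_n(a\,d\beta/n)=h(a\beta)\;.
\]
By (Q4), for \'etale $R\to R'$ the map $h$ for $R'$, with target $W_S\Omega^\nu_{R'}$, arises from the one for $R$ by flat base change. For a finite affine open covering this base change is faithfully flat by Lemma \ref{units}. Locally $R$ is \'etale over a polynomial ring, so $h$ is injective by Lemma \ref{poly}. This gives the first sequence.

The ideal $K_S$ is generated by the torsion elements $dV_m(1)$. Hence $K_S\to K_{S'}$ is surjective, and by (Q5) the ideal $K_S$ is the whole torsion subgroup. So the kernel of $K_S\to K_{S'}$ is the torsion subgroup of $C_n(\Omega^\bullet_R)$.
\end{proof}

For $R=\Z$ we find the groups $\Z/n$ in degree one, in agreement with the computation of $W_S\Omega^\bullet_\Z$ in \cite{H}.

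\section{Teichm\"uller elements, infinite residue fields}\label{s5}

From now on $S$ is finite and non-empty. We study the $T_S(R)$-module $Q_S(R)=W_S(R)/T_S(R)$. For a multiplicative set $U\subset R$ we have $W_S(U^{-1}R)=\tm U^{-1}W_S(R)$, see \cite[\S1.1]{Ch}, and therefore
\begin{equation}\label{eq:loc}
Q_S(U^{-1}R)=\tm U^{-1}Q_S(R)\;.
\end{equation}

\begin{lemma}\label{local}
If $Q_S(R_\mm)=0$ for all maximal ideals $\mm$, then $Q_S(R)=0$.
\end{lemma}

\begin{proof}
For every $\mm$, the annihilator of a given element of $Q_S(R)$ contains some $\tm s$ with $s\notin\mm$. By Lemma \ref{units} it lies in no prime ideal of $T_S(R)$.
\end{proof}

By (Q1) the elements $V_n\tm{x^k}$ form a $\Z$-basis of $W_S(\Z[x])$. Write $\tm{1+x}-1=\sum c_{n,k}V_n\tm{x^k}$, so that
\[
(1+x)^m-1=\sum_{n\mid m}\sum_knc_{n,k}x^{km/n}\quad\text{for }m\in S\;.
\]
Induction on $m$ shows that $c_{n,k}=0$ unless $1\le k\le n$, that $c_{n,1}=1$, and that $c_{n,n}=0$ for $n>1$. Let $N$ be the least common multiple of $S$, and let $u_s(x)$ be the sum of the terms with $k/n=s/N$. Since $V_n\tm{z^{sn}x^k}=\tm z^sV_n\tm{x^k}$, for elements $x,z$ of any ring we obtain
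\begin{gather}
\tm{1+z^Nx}=1+\sum_{s=1}^N\tm z^su_s(x)\;,\label{eq:exp}\\
u_N(x)=\tm x\;,\qquad u_{N/n}(x)=V_n\tm x+\sum_{k\ge2,\ nk\in S}c_{nk,k}V_{nk}\tm{x^k}\;.\label{eq:lead}
\end{gather}
We will separate the terms of \eqref{eq:exp} by Vandermonde matrices and by roots of unity. Both devices also occur, applied to power sums, in Zannier's appendix to \cite{CD}.

\begin{proposition}\label{infinite}
If all residue fields of $R$ are infinite, then $Q_S(R)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{local} we may assume that $R$ is local. Choose $z_0,\ldots,z_N\in R$ whose $N$-th powers have distinct residues. For $s\ne t$ all ghost components of $\tm{z_s}-\tm{z_t}$ are units, so this element is a unit of $T_S(R)$ by Lemma \ref{units}. Hence the Vandermonde matrix of the $\tm{z_s}$ is invertible over $T_S(R)$, and \eqref{eq:exp} gives $u_s(x)\in T_S(R)$ for all $s$ and all $x\in R$. Descending induction on $n$ in \eqref{eq:lead} shows that all $V_n\tm x$ lie in $T_S(R)$.
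\end{proof}

\begin{cor}\label{nil}
Let $(R,\mm)$ be a local ring of residue characteristic $p>0$. There is an ideal $\ea\subset\mm$ such that $\mm/\ea$ is a nil ideal and $Q_S(R)=Q_S(R/\ea)$.
\end{cor}

\begin{proof}
Let $\Lambda$ be the localization of $\Z[y]$ at $(p,y)$. Every homomorphism from $\Lambda$ to a finite field kills $y$. So $Q_S(\Lambda[x,y^{-1}])=0$ by Proposition \ref{infinite}. By \eqref{eq:loc} there is an $M\ge1$ with $V_n\tm{y^{Mn}x}=\tm y^MV_n\tm x\in T_S(\Lambda[x])$ for all $n\in S$. We may specialize $y$ to any $a\in\mm$ and $x$ to any element of $R$. Hence $T_S(R)$ contains $V_n\tm{a^{MN}r}$ for all $a\in\mm$, $r\in R$ and $n\in S$. Let $\ea$ be the ideal generated by the $a^{MN}$. Removing maximal elements from $S$ one at a time, we see that these Witt vectors generate the group $W_S(\ea)$. So $W_S(\ea)\subset T_S(R)$.
\end{proof}

\section{Teichm\"uller elements, finite residue fields}\label{s6}

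Let $k=\F_q$ with $q=p^f$, and let $\eo$ be the ring of $p$-typical Witt vectors of $k$, with Frobenius $\phi$. We write $W_r$ for $p$-typical Witt vectors of length $r$ and $V$ for $V_p$. The ring $W_r(\eo)$ is an $\eo$-algebra via the map with ghost components $(\phi^s)_{s<r}$. This map sends $\zeta\in\mu_{q-1}$ to $\tm\zeta$, and it induces a surjection $\eo\to W_r(k)$.

Let $R$ be a local ring with residue field $k$ whose maximal ideal $\mm$ is nil. By Hensel's lemma $R$ is an $\eo$-algebra, and hence so is $W_r(R)$. By Lemma \ref{units} the ring $W_r(R)$ is again local with nil maximal ideal and residue field $k$. For $e\ge1$ prime to $p$, let $T_{e,r}(R)\subset W_r(R)$ be the subring spanned by the $\tm{a^e}$ for $a\in R$. Put
\[
b_1=f+1\qquad\text{and}\qquad b_e=f\ \text{ for }e>1\;.
\]

\begin{lemma}\label{cases}
Assume that the $e$-th powers generate the field $k$.\\
a) If $r\le b_e$ or $R=k$, then $T_{e,r}(R)=W_r(R)$.\\
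b) If $r>b_e$ and $R=k[t]/(t^2)$, then $T_{e,r}(R)\ne W_r(R)$.\\
c) For $R=\eo/p^l$ with $l\ge2$, we have $T_{e,r}(R)=W_r(R)$ if and only if $r\le b_e+1$.
\end{lemma}

\begin{proof}
The elements $\zeta^e$ for $\zeta\in\mu_{q-1}$ generate each ring $\eo/p^l$, so $T_{e,r}(R)$ is an $\eo$-subalgebra. All elements of $1+\mm$ are $e$-th powers. Hence $T_{e,r}(R)=\eo\cdot1+H$, where $H\subset W_r(\mm)$ is the $\eo$-span of the elements $\tm{1+a}-1$ and $\tm{a^e}$ for $a\in\mm$.

a) We have $W_r(R)=\eo\cdot1+W_r(\mm)$, which settles the case $R=k$. For $r\le b_e$ we prove $H=W_r(\mm)$ by induction on $r$. It suffices to show that $H$ contains $V^{r-1}\tm a=u_1(a)$ for $a\in\mm$. By \eqref{eq:exp} with $N=p^{r-1}$, the module $H$ contains
\[
\frac1{q-1}\sum_{\zeta\in\mu_{q-1}}\tm\zeta^{-1}\big(\tm{1+\zeta^Na}-1\big)=\sum_{\substack{1\le s\le N\\ s\equiv1\bmod q-1}}u_s(a)\;.
\]
If $N<q$ this is $u_1(a)$. Otherwise $N=q$ and $e=1$, and the sum is $u_1(a)+\tm a$ with $\tm a\in H$.

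b) Here $W_r(R)=W_r(k)\oplus W_r(\mm)$ and $T_{e,r}(R)=W_r(k)\oplus H$. The ideal $W_r(\mm)$ has square zero and is killed by $p=VF$. So it is a $k$-vector space of dimension $r$, and $a\mapsto\tm{1+a}-1$ is additive on $\mm\cong\F_p^f$. The $\tm{a^e}$ span a line if $e=1$ and vanish otherwise. Hence $\dim_kH\le b_e<r$.

c) The $\eo$-module $W_r(\eo)$ has the basis $V^s(1)$ for $0\le s<r$. The coordinates of $x$ are $x_0=w_1(x)$ and
\[
x_s=p^{-s}\big(\phi^{-s}w_{p^s}(x)-\phi^{1-s}w_{p^{s-1}}(x)\big)\quad\text{for }s\ge1\;.
\]
Thus $D=W_r(\eo)/p$ equals $k\oplus D_+$, where $D_+=\{x_0=0\}$ is an ideal of square zero and dimension $r-1$. Since $\tm p\in D_+$, the Witt vector $\tm p^2$ is divisible by $p$, and so are all $V^s\tm{p^2a}$. Therefore $W_r(R)/p=D$. As $p$ is nilpotent in $W_r(R)$, we have $T_{e,r}(R)=W_r(R)$ if and only if the image $\overline H\subset D_+$ of $H$ is all of $D_+$. We show that $\dim\overline H=\min(r-1,b_e)$.

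For $a\in\eo$ put $\chi_s(a)=\phi^{1-s}(a)\bmod p$. The functions $\chi_1,\ldots,\chi_f$ are linearly independent over $k$, and $\chi_{s+f}=\chi_s$. Modulo $p^{s+1}$ the power $(1+pa)^{p^{s-1}}$ is $1+p^sa$, except that it is $1+2^s(a+a^2)$ for $p=2$ and $s\ge2$. So the coordinates of $\tm{1+pa}-1$ in $D_+$ are
\[
x_s=-\chi_s(a)\;,\quad\text{resp.}\quad x_s=\chi_s(a)+\chi_{s-1}(a)\ \text{ if }p=2,\ s\ge2\;.
\]
These vectors span a space of dimension $\min(r-1,f)$. If $r-1>f$, they satisfy the relation $x_1=x_{f+1}$ for odd $p$ and the relation $x_2+\cdots+x_{f+1}=0$ for $p=2$.

The remaining generators $\tm{pa}^e$ vanish in $D$ for $e>1$, and for $e=1$ they span $k\tm p$. The coordinate $p^{-s}(p^{p^s}-p^{p^{s-1}})$ of $\tm p$ is a unit exactly if $s=1$ or $p=s=2$. So $\tm p$ violates the relation above when $r-1>f$. This gives the asserted dimension.
\end{proof}

\begin{theorem}\label{teich}
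Let $R$ be a ring and $S$ a finite truncation set. If $\alpha_S:\Z R\to W_S(R)$ is surjective, then every maximal ideal $\mm$ with finite residue field, of order $q=p^f$ say, satisfies the following conditions.
\begin{enumerate}
\item[(i)] The numbers $ep^s$ with $e\in S$, $p\nmid e$ and $0\le s<f$ are pairwise incongruent modulo $q-1$.
\item[(ii)] If $S$ contains a proper multiple of $q$, then $\mm=\mm^2+pR$.
\item[(iii)] If $S$ contains a proper multiple of $pq$, then $\mm=\mm^2$.
\end{enumerate}
Conversely, these conditions imply that $\alpha_S$ is surjective, provided that $\mm R_\mm$ is finitely generated whenever $S$ contains a proper multiple of $|R/\mm|$. In particular they are necessary and sufficient for noetherian rings.
\end{theorem}

\begin{proof}
For $e\in S$ prime to $p$ let $r_e$ be the number of $s\ge0$ with $ep^s\in S$. For a $\Z_{(p)}$-algebra $R'$, \cite[Proposition 1.10]{H} gives a ring isomorphism
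\begin{equation}\label{eq:dec}
W_S(R')\cong\prod_eW_{r_e}(R')\quad\text{with}\quad\tm a\longmapsto(\tm{a^e})_e\;.
\end{equation}
The set $S$ contains a proper multiple of $q$ if and only if $r_e>b_e$ for some $e$. It contains a proper multiple of $pq$ if and only if $r_e>b_e+1$ for some $e$. Condition (i) implies that no non-trivial automorphism of $k=R/\mm$ fixes all $e$-th powers, so that Lemma \ref{cases} applies.

Assume that $\alpha_S$ is surjective. Then the same holds for all quotients of $R$. If $ep^s\equiv e'p^{s'}$ modulo $q-1$, then the ring homomorphisms $w_e^{p^s}$ and $w_{e'}^{p^{s'}}$ from $W_S(k)$ to $k$ agree on Teichm\"uller elements and hence everywhere. Say $e\ge e'$. Evaluating on the $V_e\tm a$ gives first $e=e'$ and then $s=s'$. This proves (i). If $\mm\ne\mm^2+pR$, then $k[t]/(t^2)$ is a quotient of $R$. So (ii) follows from \eqref{eq:dec} and Lemma \ref{cases} b). If $\mm=\mm^2+pR$ but $\mm\ne\mm^2$, then $R/\mm^2=\eo/p^2$. So (iii) follows from Lemma \ref{cases} c).

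For the converse we use Lemma \ref{local}, Proposition \ref{infinite} and Corollary \ref{nil} to reduce to a local ring $R$ with finite residue field $k$ and nil maximal ideal. The hypotheses are preserved by these reductions. By (i), the homomorphisms $T_S(R)\to k$, $\tm a\mapsto a^e\bmod\mm$, are surjective, and no two of them differ by an automorphism of $k$. So their kernels are distinct maximal ideals. These are the radicals of the kernels of the maps $T_S(R)\to W_{r_e}(R)$. The Chinese remainder theorem therefore gives
\[
T_S(R)=\prod_eT_{e,r_e}(R)\;.
\]
If $r_e\le b_e$ for all $e$, we are done by Lemma \ref{cases} a). Otherwise $\mm$ is finitely generated, so (ii) and Nakayama's lemma give $\mm=pR$. Then $R=\eo/p^l$ for some $l\ge1$. If $l=1$ we use part a) again. If $l\ge2$, then (iii) shows that $r_e\le b_e+1$ for all $e$, and part c) applies.
\end{proof}

We do not claim the converse without the finiteness proviso. For the usual truncations of the big Witt ring the proviso is empty.

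\begin{cor}\label{big}
Let $R$ be any ring and $S=\{1,\ldots,m\}$. Then $\alpha_S$ is surjective if and only if $m\le p^{\lceil f/2\rceil}$ for every finite residue field $\F_{p^f}$ of $R$.
\end{cor}

\begin{proof}
Put $g=\lceil f/2\rceil$ and $q=p^f$. If $m>p^g$, then $(p^g+1)p^{f-g}\equiv1+p^{f-g}$ modulo $q-1$ violates (i) for $q\ne2$. For $q=2$ use $3\equiv1$.

Let $m\le p^g$. Then $S$ contains no proper multiple of $q$, so only (i) has to be checked. Multiplying by a power of $p$ and exchanging the sides if necessary, a congruence in (i) takes the form $ep^s\equiv e'$ with $0\le s\le f-g$. Since $e,e'<p^g$, both sides lie between $1$ and $q-1$. So they are equal, whence $s=0$ and $e=e'$.
\end{proof}

In terms of power series, the corollary says when the polynomials $1-rt$ generate the group $1+tR[t]$ modulo $t^{m+1}$. If $R$ is an $\F_p$-algebra this is a torsion group, so negative exponents are not needed. Thus we have determined all $\F_p$-algebras for which the conclusion of Zannier's proposition holds.

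\begin{cor}
For a ring $R$ the following are equivalent.\\
a) All residue fields of $R$ are infinite.\\
b) The map $\Z R\to W_\N(R)$ has dense image.\\
c) The map $\hO_{\Z R}\to W_\N\Omega^\bullet_R$ has dense image.
\end{cor}

\begin{proof}
Assertions a) and b) are equivalent by Corollary \ref{big}. Assertion b) is the degree zero part of c). It implies c) because $W_S\Omega^\bullet_R$ is generated by $W_S(R)$ and $dW_S(R)$ for finite $S$.
\end{proof}

Finally let $R$ be an $\F_p$-algebra with injective Frobenius, let $I=\ker(\Z R\to R)$ and let $I_n=\{a\in\Z R\mid\phi_p^{n-1}(a)\in I^n\}$. By \cite[Theorem 7.1]{CD}, the ideal $I_n$ is the kernel of $\Z R\to W_n(R)$. Condition (i) is automatic for $S=\{1,p,\ldots,p^{n-1}\}$, so Theorem \ref{teich} gives the following extension of \cite[Theorem 7.2]{CD}.

\begin{cor}
Let $R$ be an $\F_p$-algebra with injective Frobenius.\\
a) If every residue field of $R$ has at least $p^{n-1}$ elements, then $\Z R/I_n\to W_n(R)$ is an isomorphism. In particular, if all residue fields are infinite, the ring of $p$-typical Witt vectors of $R$ is $\varprojlim_n\Z R/I_n$.\\
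b) If $R$ is noetherian, then $\Z R/I_n\to W_n(R)$ is an isomorphism if and only if $R_\mm$ is a field for every maximal ideal $\mm$ with $|R/\mm|<p^{n-1}$.
\end{cor}

\begin{thebibliography}{BMV}
\bibitem[AN]{AN} B.~Antieau, T.~Nikolaus, \emph{Cartier modules and cyclotomic spectra}, J. Amer. Math. Soc. 34 (2021).
\bibitem[BLM]{BLM} B.~Bhatt, J.~Lurie, A.~Mathew, \emph{Revisiting the de Rham--Witt complex}, Ast\'erisque 424 (2021).
\bibitem[BMV]{BMV} B.~Bhatt, A.~Mathew, V.~Vologodsky, \emph{Sheared Witt vectors}, arXiv:2607.01178.
\bibitem[Ch]{Ch} A.~Chatzistamatiou, \emph{Big de Rham--Witt cohomology: basic results}, arXiv:1211.6006.
\bibitem[Co]{Co} V.~Costeanu, \emph{On the $2$-typical de Rham--Witt complex}, Doc. Math. 13 (2008).
\bibitem[CD]{CD} J.~Cuntz, C.~Deninger, \emph{Witt vector rings and the relative de Rham Witt complex}, with an appendix by U.~Zannier, J. Algebra 440 (2015), 545--593.
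\bibitem[DP]{DP} C.~Davis, I.~Patchkoria, \emph{On the de Rham--Witt complex over perfectoid rings}, arXiv:2003.03911.
\bibitem[DM]{DM} C.~Deninger, A.~Mellit, \emph{$\Z R$ and rings of Witt vectors $W_S(R)$}, arXiv:1803.00812.
\bibitem[H]{H} L.~Hesselholt, \emph{The big de Rham--Witt complex}, Acta Math. 214 (2015), 135--207.
\bibitem[H1]{H1} L.~Hesselholt, \emph{The absolute and relative de Rham--Witt complexes}, Compos. Math. 141 (2005).
\bibitem[HM1]{HM1} L.~Hesselholt, I.~Madsen, \emph{On the $K$-theory of local fields}, Ann. of Math. 158 (2003).
\bibitem[HM2]{HM2} L.~Hesselholt, I.~Madsen, \emph{On the de Rham--Witt complex in mixed characteristic}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).
\bibitem[LZ]{LZ} A.~Langer, T.~Zink, \emph{De Rham--Witt cohomology for a proper and smooth morphism}, J. Inst. Math. Jussieu 3 (2004).
\bibitem[L]{L} M.~L\"unnemann, \emph{A geometric approach to the relative de Rham--Witt complex in the smooth, $\Z$-torsion free case}, arXiv:2311.02220.
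\bibitem[MR]{MR} N.~Metropolis, G.-C.~Rota, \emph{Witt vectors and the algebra of necklaces}, Adv. Math. 50 (1983).
\end{thebibliography}
\end{document}
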